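\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BA}{\mathbf{A}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathscr{D}}
\newcommand{\CE}{\mathscr{E}}
\newcommand{\CI}{\mathscr{I}}
\newcommand{\CN}{\mathscr{N}}
\newcommand{\CW}{\mathscr{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
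\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bLambda}{\boldsymbol{\Lambda}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}

\title[Strong approximation without the circle method]
{Quantitative strong approximation for quaternary quadratic forms without the circle method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Schindler and Shute used the $\delta$-method to count rational points on a non-split quadric surface in shrinking real or $p$-adic neighbourhoods. They also counted integral points on its punctured affine cone, where a Brauer--Manin obstruction enters the leading constant. We derive their three main theorems from one asymptotic formula, proved by Poisson summation over ideals of a quadratic field and a contour shift. For points of height $B$ on the surface, the admissible modulus grows from $B^{1/4-\eps}$ to $B^{1/2-\eps}$.
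\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-degenerate integral quadratic form in four variables whose discriminant $\Delta_F$ is not a square, and let $V\subseteq\BP^3_\BQ$ be the surface $F=0$. Suppose that $V$ is everywhere locally soluble, so that $V(\BQ)\neq\varnothing$ by the Hasse--Minkowski theorem. Let $W^o$ be the affine cone over $V$ with its vertex removed. Let $\CW^o$ be the integral model of $W^o$ whose points over $\BZ$ or $\BZ_p$ are the primitive zeros of $F$.

Heath-Brown \cite{HB} counted the integral zeros of $F$ with his form of the $\delta$-method. Lindqvist \cite{Lin} added congruence conditions and discovered a second main term. Huang, Schindler and Shute \cite{HSS}, building on their article \cite{HSS1}, evaluated that term by means of the Brauer--Manin obstruction, and proved equidistribution of $V(\BQ)$ in shrinking neighbourhoods. This article gives a short, independent proof of their main results \cite[Theorems 1.1, 1.2 and 1.4]{HSS}.

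\subsection{Equidistribution on the projective surface}
For $R\geq1$ we use \emph{weights of scale $R$}. These are smooth functions $w$ on $W^o(\BR)$ which confine a vector to a bounded region and its direction to a set of diameter $O(1/R)$. They are defined in \S\ref{se:weights}, where we check that they include both kinds of weight used in \cite{HSS}. We write $\CI(w)$ for the singular integral \eqref{eq:measures}.

Let $L\in\BN$, and let $\bLambda=(\bLambda_p)_{p\mid L}$ with $\bLambda_p\in V(\BQ_p)$. For $p\mid L$ let $\CD_p$ be the set of points of $V(\BQ_p)\subseteq\BP^3(\BZ_p)$ congruent to $\bLambda_p$ modulo $p^{\ord_pL}$. For $p\nmid L$ let $\CD_p:=V(\BQ_p)$. We write $\fS_{L,\bLambda}$ for Peyre's finite Tamagawa measure of $\CD(L,\bLambda):=\prod_p\CD_p$. For an even weight $w$ put
$$\CN_V(w,B;(L,\bLambda)):=\sum_{P\in V(\BQ)\cap\CD(L,\bLambda)}w(\bx_P/B),$$
where $\pm\bx_P$ are the primitive integral vectors representing $P$.

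\begin{theorem}\label{thm:V}
Let $w$ be an even weight of scale $R$. Uniformly in $B,R\geq1$ and $(L,\bLambda)$,
$$\CN_V(w,B;(L,\bLambda))=\tfrac12B^2\CI(w)\fS_{L,\bLambda}+O_\eps(B^{1+\eps}L^\eps).$$
If moreover $|\CI(w)|\gg R^{-2}$ and $(LR)^2\ll B^{1-\tau}$ with $0<\tau<1$, then
$$\CN_V(w,B;(L,\bLambda))=\tfrac12B^2\CI(w)\fS_{L,\bLambda}\left(1+O_\eps(B^{-\tau+\eps})\right).$$
\end{theorem}

The weights of \cite{HSS} satisfy $|\CI(w)|\gg R^{-2}$ whenever their singular integral is non-zero. So the case $L=1$ gives \cite[Theorem 1.1]{HSS}. The case $R=1$ strengthens \cite[Theorem 1.2]{HSS}, which requires $\tau>\frac12$ and has the larger relative error $B^{1-2\tau+\eps}$.

\begin{remark}
Take $R=1$, let $L$ run over the powers of $p$, and choose $w$ to vanish above a given curve in $V$. It follows that each $\xi\in V(\BQ_p)$ is within distance $H(P)^{-1/2+\eps}$ of infinitely many rational points $P$ off that curve, where $H$ is the naive height. The bound $4$ for the $p$-adic essential approximation constant in \cite[Remark 1.3]{HSS} can therefore be replaced by $2$.
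\end{remark}

\subsection{Integral points on the punctured cone}
Let $W_i$, $i\in I$, be the connected components of $W^o(\BR)$. Let $\omega_f$ be the Tamagawa measure \eqref{eq:measures} on $\CW^o(\widehat\BZ)=\prod_p\CW^o(\BZ_p)$.

\begin{theorem}\label{thm:W}
For each $i\in I$ there is a locally constant function $\Xi_{W_i}:\CW^o(\widehat\BZ)\to\{0,2\}$ with the following property. If $\CE\subseteq\CW^o(\widehat\BZ)$ is compact and open, and $w$ is a weight of scale $1$ vanishing outside $W_i$, then for $B\geq 1$,
$$\sum_{\bx\in\CW^o(\BZ)\cap(W_i\times\CE)}w(\bx/B)=\CI(w)\left(\int_\CE\Xi_{W_i}\dd\omega_f\right)B^2+O_\eps(B^{1+\eps}).$$
If the integral over $\CE$ vanishes, the sum is empty.
\end{theorem}

This is \cite[Theorem 1.4]{HSS}, together with the error term of \cite[Theorem 5.5]{HSS}. The function $\Xi_{W_i}$, given in \eqref{eq:Xi}, is the same as theirs: twice the indicator function of the Brauer--Manin set above $W_i$.

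\subsection{Methods and further comments}
Let $K:=\BQ(\sqrt{\Delta_F})$. Stereographic projection writes the rational zeros of $F$ off a tangent plane as $n\cdot(1,y,\Nm y)$ with $n\in\BQ^\times$ and $y\in K$. The argument rests on the following observation. For fixed $n$, the arithmetic conditions on $y$ (integrality, primitivity and all congruences) amount to a signed sum of $O((BL)^\eps)$ cosets of \emph{ideals} of $K$. A smooth sum over such a coset differs from its expected value by $O(1)$, whatever the ideal and whatever the scale $R$. There are $O(B)$ values of $n$, and this accounts for the error term.

What remains is a smooth sum over $n$. After decomposition into characters $\chi$, it is governed by $\BL(s,\chi)\BL(s,\chi\psi)$, where $\psi$ is the quadratic character of $K$. The pole for $\chi=1$ gives the Hardy--Littlewood term and the pole for $\chi=\psi$ gives the Brauer--Manin term. Both residues appear directly as products of local integrals.

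The proof needs no estimates for quadratic exponential sums, no analysis of the oscillatory integrals of the $\delta$-method, and no M\"obius inversion over the content of a vector. It uses no result of \cite{HB,HSS1,HSS,Lin}.

Several ingredients have a long history. It is classical that $V$ is the Weil restriction of $\BP^1_K$, whose points were counted by Schanuel \cite{Sch}. For the equidistribution of fractions in imaginary quadratic fields, see Parkkonen and Paulin \cite{PP}. Averaging over $y$ mirrors the computation of the constant term of an Eisenstein series for $\mathrm{SL}_2$ over $K$. Eisenstein series were applied to flag varieties by Franke, Manin and Tschinkel \cite{FMT}, and to light cones by Kelmer and Yu \cite{KY}. Counting by Fourier analysis on a dense open group, here $\mathbb{G}_m\times\mathbb{G}_a^2$, follows Batyrev and Tschinkel \cite{BT} and Chambert-Loir and Tschinkel \cite{CLT}, and \S\ref{se:n} uses the formalism of Tate \cite{Tate}. Lindqvist \cite{Lin} had already traced the second main term to the character $\psi$. Her examples exploit the fact that $n$ is essentially a norm, which Bright and Kok \cite{BK} interpreted as a Brauer--Manin obstruction.

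\subsection{Notation and conventions}
We write $\fo$ for the ring of integers of $K$, and $\Nm$ and $\Tr$ for norm and trace. For a place $\nu$ of $\BQ$ let $K_\nu:=K\otimes\BQ_\nu$, so that $K_p=\prod_{\fp\mid p}K_\fp$. A fixed $\BZ$-basis of $\fo$ identifies $K_\nu$ with $\BQ_\nu^2$ and defines a Haar measure $\mathrm{d}y$. Thus $\fo_p:=\fo\otimes\BZ_p$ has volume $1$, and a fractional ideal $\fa$ has covolume $\Nm\fa$ in $K_\infty$.

The idele group of $\BQ$ is $\BA^\times=\BQ^\times\times\BR_{>0}\times\widehat\BZ^\times$. We identify its characters $\chi=\prod_\nu\chi_\nu$ trivial on $\BQ^\times\BR_{>0}$ with primitive Dirichlet characters, so that $\chi(p)=\chi_p(p)$ at unramified $p$. The Dirichlet series of $\chi$ is $\BL(s,\chi)$. The local components of $\psi$ are the Hilbert symbols $\psi_\nu=(\Delta_F,\cdot)_\nu$, and its triviality on $\BQ^\times$ is Hilbert's reciprocity law \cite[Chapter III]{Serre}.

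We write $[\bx]$ for the projective class of $\bx$, $\|\cdot\|_p$ for the $p$-adic maximum norm, $\e(x):=\exp(2\pi ix)$ and $\sigma:=\Re s$. Throughout, $0<\eps<\frac12$. Implied constants may depend on $F$, $\CE$, $\eps$ and the fixed data of the weight, but never on $B,R,L,\bLambda$ or on a prime $p$. We use the divisor bound in the form
\begin{equation}\label{eq:divisor}
\prod_{p\mid k}C(1+\ord_pk)^2\ll_{C,\eps}k^\eps\qquad(k\in\BN,\ C\geq1).
\end{equation}

\section{Set-up}

\subsection{The real condition}\label{se:weights}
Fix a Riemannian metric on the compact surface $V(\BR)$. For $R\geq1$, an \emph{$R$-bump} on $V(\BR)$ or on $\BR^2$ is a smooth function whose support has diameter $O(1/R)$ and whose derivatives of order $k$ are $O_k(R^k)$ for every $k\geq0$. The constants here are regarded as fixed. A \emph{weight of scale $R$} is a function
\begin{equation}\label{eq:weight}
w(\bx)=w_0(\bx)\beta([\bx])\qquad(\bx\in W^o(\BR)),
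\end{equation}
where $w_0\in C_c^\infty(\BR^4)$ is fixed and $\beta$ is an $R$-bump on $V(\BR)$.

Taking $\beta=1$ shows that any function in $C_c^\infty(\BR^4)$ is a weight of scale $1$. This is one of the two kinds of weight in \cite{HSS}. For the other, one chooses real linear coordinates with $F=t_0t_1+F_2(t_2,t_3)$, and smooth compactly supported functions $w_1,w_2,w_3$. On the cone, the weight $w_{B,R}$ of \cite{HSS} is $w_R(\bx/B)$, where
$$w_R(\bx):=w_1\left(R\frac{t_2}{t_0},R\frac{t_3}{t_0}\right)w_2(0)\,w_3(t_0),$$
and $w_R=0$ when $t_0=0$. The functions $t_2/t_0,t_3/t_0$ identify $V(\BR)\cap\{t_0\neq0\}$ with $\BR^2$. Hence the first factor is an $R$-bump, supported in a compact subset of this chart which is independent of $R$. Above that subset $|\bx|\ll|t_0|$, so multiplying $w_3(t_0)$ by a suitable fixed cut-off on $\BR^4$ does not change $w_R$. Thus $w_R$ has the form \eqref{eq:weight}.

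\subsection{The coordinates on the cone}\label{se:coord}
Let $g$ be a rational linear form defining the tangent plane at a point $P_0\in V(\BQ)$. Extend a vector representing $P_0$ to a hyperbolic pair. Comparing discriminants, the restriction of $F$ to the orthogonal complement is equivalent to a multiple of the norm form of $K$. So there is a linear identification of $\BQ^4$ with $\BQ\times K\times\BQ$, written $\bx=(n,z,m)$, such that
$$g(\bx)=n,\qquad F(\bx)=c\,(nm-\Nm z),\qquad c\in\BQ^\times.$$
The points of $W^o(\BQ)$ with $g\neq0$ are uniquely of the form
\begin{equation}\label{eq:param}
\bx=n\,\bv(y),\qquad\bv(y):=(1,y,\Nm y),\qquad n\in\BQ^\times,\ y\in K.
\end{equation}
The same holds over each $\BQ_\nu$. Since $W^o$ is smooth and geometrically irreducible, the locus $g=0$ is a nowhere dense null set in $W^o(\BQ_\nu)$.

The lattice $\BZ^4$ and the norms $\|\bx\|_p$ always refer to the original coordinates. Fix $M\in\BN$, divisible by the discriminant of $K$, such that
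\begin{equation}\label{eq:M}
M\BZ^4\subseteq\BZ\times\fo\times\BZ\subseteq M^{-1}\BZ^4.
\end{equation}
Any multiple of $M$ has the same properties.

Let $z_1,z_2$ be the images of $z$ under the two $\BQ_p$-algebra homomorphisms $K_p\to\overline\BQ_p$. The linear change of coordinates
\begin{equation}\label{eq:split}
\bx\longmapsto(n,z_1,z_2,m)
\end{equation}
lies in $\GL_4(\overline\BQ_p)$, and in $\GL_4(\overline\BZ_p)$ if $p\nmid M$. It sends $\bv(y)$ to $(1,y_1)\otimes(1,y_2)$. With $|y|_\fp:=(\Nm\fp)^{-\ord_\fp y}$, we therefore have
\begin{equation}\label{eq:H}
\|\bv(y)\|_p\asymp H_p(y):=\max(1,|y_1|_p)\max(1,|y_2|_p)=\prod_{\fp\mid p}\max(1,|y|_\fp),
\end{equation}
with equality if $p\nmid M$. The set $\{\ord_\fp y=-j\}\subseteq K_\fp$ has volume $(\Nm\fp)^j-(\Nm\fp)^{j-1}$. Summing a geometric series gives
\begin{equation}\label{eq:Hint}
\int_{K_p}H_p(y)^{-1-s}\dd y=\prod_{\fp\mid p}\frac{1-(\Nm\fp)^{-1-s}}{1-(\Nm\fp)^{-s}}\qquad(\sigma>0).
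\end{equation}

\subsection{The Brauer class}
For $\bx\in W^o(\BQ_\nu)$ with $g(\bx)\neq0$, put $\eta_\nu(\bx):=\psi_\nu(g(\bx))$.

\begin{lemma}\label{le:eta}
Each $\eta_\nu$ extends uniquely to a locally constant function $W^o(\BQ_\nu)\to\{\pm1\}$, and $\eta_p=1$ on $\CW^o(\BZ_p)$ for almost all $p$. The function $\eta:=\prod_\nu\eta_\nu$ on adelic points is independent of $P_0$ and $g$, and equals $1$ on $W^o(\BQ)$.
\end{lemma}

\begin{proof}
The rational points of $V$ other than $P_0$ are the $[\bv(a)]$ with $a\in K$. The tangent plane at $[\bv(a)]$ is defined by $g_a:=m-\Tr(\bar az)+n\Nm a$. On the cone we have $g\,g_a=\Nm(z-an)$, so $\eta_\nu=\psi_\nu(g_a)$ wherever $g\,g_a\neq0$.

The vectors $\bv(a)$ span $\BQ^4$, so we can fix four linearly independent forms $g_a$. At each point of $W^o(\BQ_\nu)$ one of them is non-zero. The locally constant functions $\psi_\nu(g_a)$ agree on dense subsets of their overlaps, so they glue to the required extension. For almost all $p$, the character $\psi_p$ is unramified and at each point of $\CW^o(\BZ_p)$ one of the four forms is a unit. For such $p$ we get $\eta_p=1$ on $\CW^o(\BZ_p)$.

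Any other choice of $g$ is a rational multiple of $g$ or of some $g_a$. The last two assertions now follow because $\psi$ is trivial on $\BQ^\times$.
\end{proof}

The quaternion algebra $(\Delta_F,g)$ generates $\Br(W^o)/\Br(\BQ)$; see \cite[Proposition 5.7]{CTX} and \cite[Lemma 3.1]{BK}. Hence $\{\eta=1\}$ is the Brauer--Manin set. This fact serves only to interpret the results.

\subsection{The Tamagawa measures}
Let $\omega_\nu$ be the measure on $W^o(\BQ_\nu)$ attached to the Leray form $\mathrm{d}\bx/\mathrm{d}F$. Since $\partial F/\partial m=cn$ and $\mathrm{d}z=n^2\dd y$ for fixed $n$, in the coordinates \eqref{eq:param} we have
\begin{equation}\label{eq:leray}
\mathrm{d}\omega_\nu=|\kappa n|_\nu\dd n\dd y,
\end{equation}
where $\kappa\in\BQ^\times$ does not depend on $\nu$. Define
\begin{equation}\label{eq:measures}
\CI(w):=\int_{W^o(\BR)}w\dd\omega_\infty,\qquad
\omega_f:=\BL(1,\psi)\prod_p\left(1-\frac{\psi(p)}p\right)\omega_p.
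\end{equation}
The vector $n\bv(y)$ is primitive at $p$ exactly when $|n|_p=\|\bv(y)\|_p^{-1}$. So by \eqref{eq:leray} and \eqref{eq:Hint} at $s=1$, the $p$-th factor of $\omega_f$ gives $\CW^o(\BZ_p)$ the mass $\prod_{\fp\mid p}(1-(\Nm\fp)^{-2})$ for almost all $p$. Hence the product converges absolutely, and non-empty open sets have positive measure.

These are the normalisations of \cite{HSS}. Indeed, $\CI(w)$ is the usual singular integral $\iint w(\bx)\e(\theta F(\bx))\dd\bx\dd\theta$, by Fourier inversion, and $\omega_p$ gives the usual $p$-adic density of primitive zeros. Where no congruence is imposed, this is $1-p^{-2}$ times the density of all zeros. Note also that $\mathrm{d}\omega_\infty$ is a constant multiple of $|t_0|\dd t_0\dd(t_2/t_0)\dd(t_3/t_0)$, so that $R^2\CI(w_R)$ is independent of $R$.

Let $\widetilde\CD_p\subseteq\CW^o(\BZ_p)$ be the preimage of $\CD_p$, and let $\widetilde\CD:=\prod_p\widetilde\CD_p$.

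\begin{lemma}\label{le:tamagawa}
We have $\fS_{L,\bLambda}=\omega_f(\widetilde\CD)\gg_\eps L^{-2-\eps}$.
\end{lemma}

\begin{proof}
For the naive metric, Peyre's measure on $V(\BQ_p)$ is the image of the measure $(1-1/p)^{-1}\omega_p$ on $\CW^o(\BZ_p)$; see \cite[\S5]{Peyre}. The two rulings of $V$ are conjugate over $K$ and form a basis of $\operatorname{Pic}(V_{\overline\BQ})$, whose Artin $L$-function is therefore $\zeta(s)\BL(s,\psi)$. So Peyre's definition \cite[D\'efinition 2.2]{Peyre} reads
$$\fS_{L,\bLambda}=\BL(1,\psi)\prod_p\left(1-\frac1p\right)\left(1-\frac{\psi(p)}p\right)\frac{\omega_p(\widetilde\CD_p)}{1-1/p}=\omega_f(\widetilde\CD).$$
The primes $p\nmid L$ together contribute $\gg1$. If $\ell:=\ord_pL\geq1$, then $\widetilde\CD_p$ consists of $p^\ell-p^{\ell-1}$ non-empty congruence classes modulo $p^\ell$ in $\CW^o(\BZ_p)$. On primitive vectors $\|\nabla F\|_p$ is bounded below, and equals $1$ for almost all $p$. By Hensel's lemma each class therefore has measure $\gg p^{-3\ell}$. Thus $\omega_p(\widetilde\CD_p)\gg p^{-2\ell}$, and \eqref{eq:divisor} gives the lower bound.
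\end{proof}

\section{Counting points with real and non-archimedean conditions}

Both theorems of the introduction will follow from the next one.

\begin{theorem}\label{thm:main}
Fix a compact open set $\CE\subseteq\CW^o(\widehat\BZ)$, and let $w$ be a weight of scale $R$. Uniformly in $B,R\geq1$ and $(L,\bLambda)$,
$$\CN:=\sum_{\bx\in\CW^o(\BZ)\cap\CE\cap\widetilde\CD}w(\bx/B)
=B^2\int_{W^o(\BR)\times(\CE\cap\widetilde\CD)}w\cdot(1+\eta)\dd\omega_\infty\dd\omega_f+O_\eps(B^{1+\eps}L^\eps).$$
\end{theorem}

\subsection{Preliminary reductions}
The four sets $\{g_a\neq0\}$ in the proof of Lemma \ref{le:eta} cover $V(\BR)$. Multiply $\beta$ by a fixed smooth partition of unity subordinate to this cover. Each piece is an $R$-bump. Since $\eta$ does not depend on the choice of $g$, we may assume that $\beta$ is supported in a fixed compact subset of $\{g\neq0\}$. Then $y\mapsto\beta([\bv(y)])$ is an $R$-bump on $K_\infty=\BR^2$, supported in a fixed compact set. For $t\in\BR$ put
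$$h_t(y):=w_0(t\bv(y))\,\beta([\bv(y)]).$$
This function vanishes unless $t\ll1$, and it is an $R$-bump uniformly in $t$.

After replacing $M$ by a multiple, $\CE$ is a union of congruence classes modulo $M$. By additivity we may assume that it is a single class. Then $\CE=\prod_p\CE_p$, with $\CE_p=\CW^o(\BZ_p)$ for $p\nmid M$. For $t\in\BQ_p^\times$ let
$$Y_p(t):=\{y\in K_p:t\bv(y)\in\CE_p\cap\widetilde\CD_p\}.$$
By \eqref{eq:param},
\begin{equation}\label{eq:N}
\CN=\sum_{n\in\BQ^\times}\ \sum_{y\in K\cap\prod_pY_p(n)}h_{n/B}(y).
\end{equation}
By \eqref{eq:M}, the set $\prod_pY_p(n)$ is empty unless $Mn\in\BZ$.

\subsection{The sum over $y$}

\begin{lemma}\label{le:poisson}
Let $h$ be an $R$-bump on $K_\infty$. Uniformly in $R$, in $a\in K$ and in the non-zero fractional ideal $\fa$,
$$\sum_{y\in a+\fa}h(y)=\frac1{\Nm\fa}\int_{K_\infty}h(y)\dd y+O(1).$$
\end{lemma}

\begin{proof}
Put $\widehat h(\lambda):=\int h(y)\e(-\Tr(\lambda y))\dd y$. Integration by parts gives
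$$\widehat h(\lambda)\ll R^{-2}(1+|\lambda|/R)^{-3}.$$
The dual of $\fa$ for the trace pairing is a fractional ideal $\fa^*$ with $\Nm\fa^*\asymp1/\Nm\fa$. By Poisson summation the sum equals
$$\frac1{\Nm\fa}\sum_{\lambda\in\fa^*}\widehat h(\lambda)\,\e(\Tr(\lambda a)),$$
and $\lambda=0$ gives the main term.

As $K$ is a field, every non-zero $\lambda\in\fa^*$ satisfies $|\lambda|^2\gg|\Nm\lambda|\geq\Nm\fa^*$. So the points of $\fa^*$ are the centres of disjoint Euclidean discs of a common area $\asymp1/\Nm\fa$. Each point $\mu$ of the disc about $\lambda\neq0$ satisfies $|\mu|\leq2|\lambda|$. The terms with $\lambda\neq0$ therefore contribute
\[\ll\int_{\BR^2}R^{-2}(1+|\mu|/R)^{-3}\dd\mu\ll1.\qedhere\]
\end{proof}

From now on a \emph{disc} in $K_\fp$ is a coset of a non-zero fractional ideal of $K_\fp$. A \emph{box} in $K_p$ is a set $\prod_{\fp\mid p}(D_\fp\setminus D'_\fp)$, where $D_\fp$ is a disc or all of $K_\fp$, and $D'_\fp\subseteq D_\fp$ is a disc or empty.

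\begin{lemma}\label{le:boxes}
Let $Mn$ be a non-zero integer and let $p$ be a prime.
\begin{enumerate}
\item The set $\{y\in K_p:n\bv(y)\in\CE_p\}$ is a disjoint union of $O((1+\ord_p(Mn))^2)$ bounded boxes.
\item The set $\{y\in K_p:[\bv(y)]\in\CD_p\}$ is a disjoint union of $O(1)$ boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the group of substitutions $y\mapsto uy+b$ with $u\in\fo_p^\times$ and $u-1,b\in M^3\fo_p$. Such a substitution acts on $n\bv(y)$ through the linear map
$$(n,z,m)\longmapsto\bigl(n,\ uz+bn,\ m\Nm u+\Tr(\bar buz)+n\Nm b\bigr).$$
By \eqref{eq:M}, this map and its inverse preserve $\BZ_p^4$ and induce the identity modulo $M\BZ_p^4$. So our set is a union of orbits of the group. Again by \eqref{eq:M}, it is contained in $(Mn)^{-1}\fo_p$.

Each orbit is a product of orbits in the fields $K_\fp$, $\fp\mid p$. If $p\nmid M$, the orbits in $K_\fp$ are $\fo_\fp$ and the annuli $\{\ord_\fp y=-j\}$ with $j\geq1$. If $p\mid M$, they are the discs $y+M^3(\fo_\fp+y\fo_\fp)$, and $O(1)$ of these fill up $\fo_\fp$ or any one annulus. In both cases $(Mn)^{-1}\fo_\fp$ contains $O(1+\ord_p(Mn))$ orbits. This proves (1).

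(2) We may assume that $p\mid L$. Then $\CD_p$ is a closed ball of radius $r:=|L|_p$ for the usual ultrametric
$$d(\ba,\bb):=\frac{\|\ba\wedge\bb\|_p}{\|\ba\|_p\|\bb\|_p}$$
on projective space. For non-zero vectors in $\overline\BQ_p^{\,2}$ one has
$$d(\ba\otimes\bb,\ba'\otimes\bb')=\max\bigl(d(\ba,\ba'),d(\bb,\bb')\bigr).$$
Indeed, by scaling and invariance under $\GL_2(\overline\BZ_p)^2$ we may take $\ba'=\bb'=(1,0)$, with $\ba=(a_0,a_1)$ and $\bb=(b_0,b_1)$ of norm $1$. The left side is then $\max(|a_0b_1|_p,|a_1b_0|_p,|a_1b_1|_p)=\max(|a_1|_p,|b_1|_p)$.

Using the coordinates \eqref{eq:split}, we deduce that $d(\bv(y),\bv(y'))$ agrees with
$$d'(y,y'):=\max_{j=1,2}d\bigl((1,y_j),(1,y'_j)\bigr)$$
up to a factor between $1/C$ and $C$, where $C\ll1$, and $C=1$ if $p\nmid M$. Hence our set lies in a $d'$-ball of radius $Cr$ and is a union of $d'$-balls of radius $r/C$.

A $d'$-ball is a product over $\fp\mid p$ of balls in $\BP^1(K_\fp)$, with the point $\infty$ removed. Each ball in $\BP^1(K_\fp)$ splits into at most $\Nm\fp+1$ balls of the next smaller radius. Since $C=1$ for $p\nmid M$, our set is thus a disjoint union of $O(1)$ balls for $d'$. Finally, a ball in $\BP^1(K_\fp)$ which avoids $\infty$ is a disc, and one which contains $\infty$ is the whole line or the complement of a disc. So $d'$-balls are boxes.
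\end{proof}

Define a function $\rho(t):=\prod_\nu\rho_\nu(t_\nu)$ on $\BA^\times$ by
$$\rho_\infty(t):=|t|\int_{K_\infty}h_{t/B}(y)\dd y,\qquad\rho_p(t):=|t|_p\vol Y_p(t).$$
If $p\nmid LM$ and $t\in\BZ_p^\times$, then $Y_p(t)=\fo_p$ by \eqref{eq:H}. So almost all factors equal $1$.

\begin{proposition}\label{prop:y}
We have $\CN=\sum_{n\in\BQ^\times}\rho(n)+O_\eps(B^{1+\eps}L^\eps)$.
\end{proposition}

\begin{proof}
On both sides only the $O(B)$ values of $n$ with $Mn\in\BZ$ and $0<|n|\ll B$ contribute. Fix one of them and put $k:=LM^2|n|$. If $p\nmid k$ then $Y_p(n)=\fo_p$.

For $p\mid k$, the set $Y_p(n)$ is the intersection of the two sets in Lemma \ref{le:boxes}. Two discs are nested or disjoint. On multiplying out, the indicator function of $Y_p(n)$ thus becomes a sum, with signs $\pm1$, of $O((1+\ord_pk)^2)$ indicator functions of products of discs.

By \eqref{eq:divisor}, the indicator function of $\prod_pY_p(n)$ is then a signed sum of $O(k^\eps)$ indicator functions of sets $\prod_\fp D_\fp$, where each $D_\fp$ is a disc and almost all equal $\fo_\fp$. By the Chinese remainder theorem such a set meets $K$ in a coset $a+\fa$ of a fractional ideal, and its volume is $1/\Nm\fa$. Applying Lemma \ref{le:poisson} to each coset, we find that the inner sum in \eqref{eq:N} is
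$$\prod_p\vol Y_p(n)\cdot\int_{K_\infty}h_{n/B}(y)\dd y+O((BL)^\eps).$$
The first term is $\rho(n)$, because $\prod_\nu|n|_\nu=1$. Summing over $n$ completes the proof.
\end{proof}

\subsection{The sum over $n$}\label{se:n}
Normalise $\mathrm{d}^\times t$ to be $\mathrm{d}t/|t|$ on $\BR^\times$ and $(1-1/p)^{-1}\mathrm{d}t/|t|_p$ on $\BQ_p^\times$, so that $\BZ_p^\times$ has volume $1$. For a character $\chi$ of conductor dividing $M$, let
$$Z_\nu(s,\chi):=\int_{\BQ_\nu^\times}\rho_\nu(t)\chi_\nu(t)|t|_\nu^s\dd^\times t,\qquad Z(s,\chi):=\prod_\nu Z_\nu(s,\chi).$$

\begin{lemma}\label{le:Z}
The integrals and the product converge absolutely for $\sigma>1$, and
$$Z(s,\chi)=\BL(s,\chi)\,\BL(s,\chi\psi)\,G(s,\chi),$$
where $G$ is holomorphic for $\sigma>0$. For $\eps\leq\sigma\leq2$ and every $A\in\BN$,
$$G(s,\chi)\ll_{A,\eps}B^{1+\sigma}L^\eps(1+|s|)^{-A}.$$
\end{lemma}

\begin{proof}
The function $\Omega(t):=\int h_t(y)\dd y$ is smooth on $\BR$, is supported in $t\ll1$, and has $k$-th derivative $O_k(1)$. Integrating by parts $A$ times on each half-line gives
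$$Z_\infty(s,\chi)=B^{1+s}\int_\BR\Omega(t)\chi_\infty(t)|t|^s\dd t\ll_AB^{1+\sigma}(1+|s|)^{-A}\qquad(0\leq\sigma\leq2).$$
At a prime $p$ we have
\begin{equation}\label{eq:Zp}
Z_p(s,\chi)=\int_{K_p}\int_{\{t\,:\,t\bv(y)\in\CE_p\cap\widetilde\CD_p\}}\chi_p(t)|t|_p^{1+s}\dd^\times t\dd y.
\end{equation}
The inner domain lies in the coset of $\BZ_p^\times$ given by $|t|_p=\|\bv(y)\|_p^{-1}$. By \eqref{eq:H} and \eqref{eq:Hint}, the integral converges absolutely for $\sigma>0$, and it is $O_\eps(1)$ for $\eps\leq\sigma\leq2$.

If $p\nmid LM$, the inner domain is the whole coset, and $\chi_p=|\cdot|_p^{i\theta}$ for some real $\theta$. Then \eqref{eq:Hint} at $s+i\theta$ gives
$$Z_p(s,\chi)=\prod_{\fp\mid p}\frac{1-\chi(\Nm\fp)(\Nm\fp)^{-1-s}}{1-\chi(\Nm\fp)(\Nm\fp)^{-s}}
=\frac{1+O(p^{-1-\sigma})}{(1-\chi(p)p^{-s})(1-(\chi\psi)(p)p^{-s})}.$$
So the factorisation holds with
\begin{equation}\label{eq:G}
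G(s,\chi):=Z_\infty(s,\chi)\prod_p\left(1-\frac{\chi(p)}{p^s}\right)\left(1-\frac{(\chi\psi)(p)}{p^s}\right)Z_p(s,\chi),
\end{equation}
and this product converges locally uniformly for $\sigma>0$. For $\eps\leq\sigma\leq2$ the primes $p\nmid LM$ together contribute $O_\eps(1)$, and the others contribute $O_\eps(L^\eps)$ by \eqref{eq:divisor}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Consider $\Theta(t):=\sum_{n\in\BQ^\times}\rho(nt)$ on $\BA^\times/\BQ^\times=\BR_{>0}\times\widehat\BZ^\times$. The sum is locally finite, so $\Theta$ is continuous. It is invariant under the units $u\in\widehat\BZ^\times$ with $u\equiv1\bmod M$, because these preserve $\CE$ and all units preserve $\widetilde\CD$. For $\sigma>1$, unfolding gives
$$\int_{\BA^\times/\BQ^\times}\Theta(t)\chi(t)|t|^s\dd^\times t=Z(s,\chi).$$
Fourier inversion on $(\BZ/M\BZ)^\times$ and Mellin inversion on $\BR_{>0}$, justified by Lemma \ref{le:Z}, now yield
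$$\sum_{n\in\BQ^\times}\rho(n)=\Theta(1)=\sum_\chi\frac1{2\pi i}\int_{\sigma=2}Z(s,\chi)\dd s.$$
Here $\chi$ runs over the characters of conductor dividing $M$. This is a fixed finite set, and it contains $\psi$.

Move the line of integration to $\sigma=\eps$. Dirichlet $L$-functions grow at most polynomially in vertical strips, so by Lemma \ref{le:Z} the new integrals are $O(B^{1+\eps}L^\eps)$. Since $\psi\neq1$, the only possible poles crossed are simple poles at $s=1$, for $\chi=1$ and $\chi=\psi$. By \eqref{eq:G}, in either case the residue is
$$Z_\infty(1,\chi)\,\BL(1,\psi)\prod_p\left(1-\frac{\psi(p)}p\right)\left(1-\frac1p\right)Z_p(1,\chi).$$
Since $g(t\bv(y))=t$, formulas \eqref{eq:leray} and \eqref{eq:Zp} give
\begin{align*}
Z_\infty(1,\chi)&=\frac{B^2}{|\kappa|_\infty}\int_{W^o(\BR)}w\,\chi_\infty(g)\dd\omega_\infty,\\
\left(1-\frac1p\right)Z_p(1,\chi)&=\frac1{|\kappa|_p}\int_{\CE_p\cap\widetilde\CD_p}\chi_p(g)\dd\omega_p.
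\end{align*}
The constant $\kappa$ disappears by the product formula. Moreover $\chi_\nu(g)$ equals $1$ for $\chi=1$ and $\eta_\nu$ for $\chi=\psi$. By \eqref{eq:measures} the two residues add up to
$$B^2\int_{W^o(\BR)\times(\CE\cap\widetilde\CD)}w\cdot(1+\eta)\dd\omega_\infty\dd\omega_f.$$
Together with Proposition \ref{prop:y}, this proves the theorem.\qed

\section{Counting points on the surface and on the punctured cone}

\subsection{Proof of Theorem \ref{thm:V}}
Apply Theorem \ref{thm:main} with $\CE=\CW^o(\widehat\BZ)$. As $w$ is even, $\CN=2\CN_V(w,B;(L,\bLambda))$. Since $\psi\neq1$, there is $u\in\widehat\BZ^\times$ with $\psi(u)=-1$. Multiplication by $u$ preserves $\widetilde\CD$ and $\omega_f$. It changes the sign of $\eta$, because $g$ is linear. So the term involving $\eta$ integrates to zero, and Lemma \ref{le:tamagawa} gives the first formula.

Under the additional hypotheses, the same lemma shows that the main term has absolute value $\gg B^2R^{-2}L^{-2-\eps}$. The relative error is therefore
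$$\ll(LR)^2B^{-1+\eps}L^{2\eps}\ll B^{-\tau+2\eps}.$$
As $\eps$ is arbitrary, the second formula follows.\qed

\subsection{Proof of Theorem \ref{thm:W}}
By Lemma \ref{le:eta}, $\eta_\infty$ takes a constant value $\eta_\infty(W_i)$ on $W_i$, and
\begin{equation}\label{eq:Xi}
\Xi_{W_i}:=1+\eta_\infty(W_i)\prod_p\eta_p
\end{equation}
is a locally constant function on $\CW^o(\widehat\BZ)$ with values in $\{0,2\}$. The asymptotic formula is Theorem \ref{thm:main} with $L=R=1$.

Suppose that $\int_\CE\Xi_{W_i}\dd\omega_f=0$. Non-empty open sets have positive measure, so $\Xi_{W_i}$ vanishes on $\CE$. This means that $\eta=-1$ on $W_i\times\CE$, and by Lemma \ref{le:eta} that set contains no rational point.\qed

\end{document}
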